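\documentclass[pra,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Exact stability diagram of Schr\"{o}dinger lattices with two nonlinear
sites in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the stability problem for localized modes of a linear hypercubic
lattice with two self-focusing cubic sites, for every dimension $d$ and every
position of the sites. Previously the stability had been computed numerically,
for a few separations in $d=1$ and $2$. We prove that each family of modes
changes its stability at most once, and locate the change exactly. A
symmetry-breaking bifurcation (SBB) exists only for $d\leq 2$, and for $d=2$
it is subcritical at all separations. Stable symmetric modes exist only for
$d=1$. The norm of the asymmetric modes is a strictly convex function of the
frequency in every dimension. Antisymmetric modes are spectrally stable above
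a single threshold, given by an explicit equation for the lattice Green's
function, and unstable below it. In a chain with a large separation $l$, this
threshold is $|\omega |\simeq 8(\ln l/l)^{2}$. For a ring with opposite
nonlinear sites, the SBB is proved to be supercritical for $4$ and $6$ sites
and subcritical for all larger sizes.
\end{abstract}

\maketitle

\section{Introduction}

A self-attractive wave field shared by two equivalent traps tends to collect
in one of them when its norm is large enough. The transition proceeds through
a \textit{symmetry-breaking bifurcation} (SBB), which was identified early on
in the discrete self-trapping equation \cite{ELS}. For linear double-well
potentials there is a rigorous theory of the SBB, which describes the stability
near the bifurcation point or in asymptotic regimes \cite{KKP}. Following the
stability along an entire branch is harder. Even when the question reduces to
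the sign of the slope in the Vakhitov-Kolokolov (VK) criterion \cite{VK,GSS},
that sign is usually found numerically (see, e.g., Ref. \cite{SRK}). For
excited states, the slope alone does not decide the stability.

The traps may also be created by the nonlinearity itself. Bound states of
nonlinear impurities in a linear lattice were found by means of Green's
functions and related methods in Refs. \cite{MT,GK}. A continuum with two
nonlinear delta-functions was solved in Ref. \cite{MMD}.

The closest earlier work is that of Brazhnyi and Malomed \cite{BM11}. They
obtained the symmetric, asymmetric, and antisymmetric modes of a chain with
two nonlinear sites at any distance $l$, and also treated a ring. They
determined the stability and the type of the SBB numerically, for several
values of $l$. The SBB in the chain was reported to be subcritical, with an
exception at $l=1$ pointed out later \cite{BM12,BM14}. For the square lattice
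with $l=1,2,3$, their computations \cite{BM14} showed unstable symmetric
modes, a subcritical SBB, and antisymmetric modes that become stable at large
$|\omega |$. Already at $l=3$ the modes near the SBB were too broad for the
computational domain. We know of no proof of these stability diagrams, no
formula for the antisymmetric threshold, and no such diagram for $d\geq 3$.

The aim of this work is to obtain the diagram analytically, for all dimensions
and separations at once. The Green's-function reduction and the eigenvalue
counts that we use are standard. The new ingredients are a sign property of
the inverse square of the lattice Green's function, which controls the VK
slope along entire branches, and a monotonicity argument for the oscillatory
instability.

The model and the result are stated in Section II. The modes and the required
properties of the Green's function are derived in Section III, and the
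stability is established in Section IV. Section V deals with the ring, and
Section VI lists what remains open.

\section{The model}

Let the nonlinear sites be $0$ and $l\neq 0$ in $\mathbb{Z}^{d}$ (with $l>0$
if $d=1$). The equation is
\begin{equation}
i\frac{du_{n}}{dt}=(Hu)_{n}-\left( \delta _{n,0}+\delta _{n,l}\right)
|u_{n}|^{2}u_{n},\qquad H=d-\mathcal{A}/2,  \label{model}
\end{equation}
where $\mathcal{A}$ is the nearest-neighbor adjacency matrix. For $d=1$ this
is the model of Ref. \cite{BM11}. The spectrum of $H$ is the band $[0,2d]$,
with no eigenvalues. We consider square-summable modes
$u=e^{-i\omega t}U$ below the band, and write
\begin{equation}
E=-\omega >0,\qquad w=E+d,\qquad N=\sum_{n}|U_{n}|^{2}.
\end{equation}
A prime stands for $d/dE$. Parity refers to the reflection $n\rightarrow l-n$.

A mode is \textit{unstable} if the linearized equation has an exponentially
growing eigenmode, and \textit{spectrally stable} otherwise. It is
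\textit{stable} if, in addition, solutions of Eq. (\ref{model}) that start
close to $U$ in $\ell ^{2}$ stay close to the circle $\{e^{i\theta }U\}$ for
all time.

We use the following known result \cite{VK,GSS}, referred to as the
\textit{VK theorem}. For a smooth family of real modes, let
\begin{equation}
L_{-}=H+E-PU^{2},\qquad L_{+}=H+E-3PU^{2},
\end{equation}
where $P$ projects onto the two nonlinear sites. Suppose that $L_{-}\geq 0$,
with kernel spanned by $U$, and that $L_{+}$ is invertible. If $L_{+}$ has one
negative eigenvalue, the mode is stable for $N^{\prime }>0$ and unstable for
$N^{\prime }<0$. If it has two, the mode is unstable. For an even or odd mode,
the same holds within the subspace of that parity.

The main result consists of three statements, valid for all $d\geq 1$ and
$l\neq 0$. The thresholds $E_{c}$, $E_{t}$, and $E_{\ast }$ are determined by
Eqs. (\ref{Ec}), (\ref{Nas}), and (\ref{crit}) below.

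\begin{enumerate}
\item[(i)] \textit{Symmetric modes exist for all $E>0$. For $d=1$ they are
stable at $E<E_{c}$ and unstable at $E>E_{c}$. For $d\geq 2$ they are unstable
at every $E$.}

\item[(ii)] \textit{Asymmetric modes exist for $E>E_{c}$, where $E_{c}>0$ if
$d\leq 2$ and $E_{c}=0$ if $d\geq 3$. Their norm is strictly convex in $E$.
There is a finite $E_{t}\geq E_{c}$ such that they are unstable at
$E_{c}<E<E_{t}$ and stable at $E>E_{t}$. For $d\leq 2$ the SBB is subcritical
($E_{t}>E_{c}$), except when $d=l=1$.}

\item[(iii)] \textit{Antisymmetric modes exist for all $E>0$. There is a
finite $E_{\ast }>0$ such that they are unstable at every $E<E_{\ast }$ and
spectrally stable at every $E>E_{\ast }$.}
\end{enumerate}

\section{Exact solutions for the infinite lattice}

\subsection{General analysis}

Let $G=(H+E)^{-1}$ and $e_{\pm }=(\delta _{n,0}\pm \delta _{n,l})/\sqrt{2}$,
and define
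\begin{gather}
g=G_{00},\qquad q=G_{0l}/g,\qquad D=1/g,\qquad Q=D^{2},  \notag \\
g_{\pm }=\langle e_{\pm },Ge_{\pm }\rangle =(1\pm q)g,\qquad
D_{\pm }=1/g_{\pm }.
\end{gather}
The functions $D$ and $D_{\pm }$ increase with $E$, behave as $E$ at infinity,
and extend continuously to $E=0$. The inverse of the $2\times 2$ block $PGP$ is
\begin{equation}
\mathcal{D}=
\begin{pmatrix}
\alpha & -\beta \\
-\beta & \alpha
\end{pmatrix}
,\qquad \alpha =\frac{D}{1-q^{2}},\qquad \beta =q\alpha ,  \label{ab}
\end{equation}
with eigenvalues $D_{\pm }=\alpha \mp \beta $. It is the Schur complement of
$H+E$, and the eliminated block is positive definite. Hence $L_{-}$ and
$L_{+}$ have as many negative and zero eigenvalues as
$\mathcal{D}-\mathrm{diag}(U_{0}^{2},U_{l}^{2})$ and
$\mathcal{D}-3\,\mathrm{diag}(U_{0}^{2},U_{l}^{2})$, respectively.

We call $\sum_{n\geq 0}c_{n}w^{-n}$ a \textit{positive series} if all
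$c_{n}\geq 0$ and it converges for $w>d$. Such functions are log-convex, their
derivatives alternate in sign, and their sums and products are again positive
series. Expanding the resolvents in powers of $\mathcal{A}/2w$ gives
\begin{equation}
q=\sum_{n\geq 1}f_{n}(d/w)^{n},\qquad
\beta =\sum_{n\geq 1}2^{-n}b_{n}w^{1-n}.  \label{walk}
\end{equation}
Here $f_{n}$ is the probability that the simple random walk started at $l$
first reaches $0$ at step $n$, and $b_{n}$ counts the $n$-step paths from $l$
to $0$ that avoid both sites in between. Thus $q$ and $\beta $ are positive
series. In particular, $q$ decreases strictly from the hitting probability
$q(0)$ to zero. A walk reaches $0$ only through one of its neighbors, so
\begin{equation}
q\leq q_{1}=(w-D)/d,  \label{q1}
\end{equation}
where $q_{1}$ pertains to adjacent sites and follows from $[(H+E)G]_{00}=1$.

\subsection{Symmetric, antisymmetric, and asymmetric modes}

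A mode is determined by $A=U_{0}$ and $C=U_{l}$, through
$U_{n}=G_{n0}|A|^{2}A+G_{nl}|C|^{2}C$, where
\begin{equation}
\alpha A-\beta C=|A|^{2}A,\qquad \alpha C-\beta A=|C|^{2}C.
\end{equation}
Since $\beta >0$, both amplitudes are nonzero and $C/A$ is real, so we take
them real. The sum and the difference of the equations factorize:
\begin{equation}
(A\pm C)\left( \alpha \mp \beta -A^{2}\pm AC-C^{2}\right) =0.
\end{equation}
Further, $G^{\prime }=-G^{2}$ implies
$N=\alpha ^{\prime }(A^{2}+C^{2})-2\beta ^{\prime }AC$. The full list of modes
is therefore
\begin{subequations}
\label{modes}
\begin{align}
\text{symmetric:}\quad & A=C,\quad A^{2}=D_{+}, & N&=(D_{+}^{2})^{\prime }, \\
\text{antisymmetric:}\quad & A=-C,\quad A^{2}=D_{-}, &
N&=(D_{-}^{2})^{\prime }, \\
\text{asymmetric:}\quad & A^{2}+C^{2}=\alpha ,\quad AC=\beta , &
N&=(\alpha ^{2}/2-\beta ^{2})^{\prime }.
\end{align}
\end{subequations}
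The two mirror-image asymmetric modes exist when $\alpha >2\beta $, i.e.,
$q<1/2$. They branch off the symmetric mode at
\begin{equation}
q(E_{c})=1/2.  \label{Ec}
\end{equation}

For $d\leq 2$ the walk is recurrent, $q(0)=1$, and Eq. (\ref{Ec}) has exactly
one root. For $d=3$, $q_{1}(0)$ is the return probability $0.3405\ldots $
\cite{Polya}. Projecting the walk onto three coordinates shows that $q_{1}(0)$
is no larger for $d>3$. Hence \emph{there is no SBB for} $d\geq 3$: the
asymmetric modes exist at all $E>0$, and we set $E_{c}=0$.

For $d=1$ we have $w=\cosh \kappa $, $D=\sinh \kappa $, and $q=e^{-x}$ with
$x=\kappa l$. Then Eqs. (\ref{modes}) and (\ref{Ec}) give the solutions and
the SBB point, $x=\ln 2$, of Ref. \cite{BM11}. Each norm has the form
$N=[h(x)\sinh ^{2}\kappa ]^{\prime }$, so that
\begin{equation}
N^{\prime }=2h+3l\coth \kappa \,h_{x}+l^{2}h_{xx}.  \label{slope}
\end{equation}

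\subsection{Properties of the Green's function}

The basic property is that, in every dimension,
\begin{equation}
Q=w^{2}-d-\phi ,\qquad \text{where $\phi $ is a positive series.}  \label{Q}
\end{equation}
To prove it, write $g=g^{(d)}(w)=\int \rho _{d}(ds)/(w-s)$, where $\rho _{d}$
is the distribution of $\cos k_{1}+\dots +\cos k_{d}$ over the Brillouin zone.
We first show that $\mathrm{Re}\,g^{(d)}>0$ in the open first quadrant of the
$w$ plane. This is clear for $g^{(0)}=1/w$ and $g^{(1)}=(w^{2}-1)^{-1/2}$.

The measure $\rho _{2}$ has the density
$\pi ^{-2}\mathbf{K}(\sqrt{1-s^{2}/4})$ on $|s|<2$, where $\mathbf{K}$ is the
complete elliptic integral of the first kind \cite{Economou}. This density is
even and decreases with $|s|$. Since $\rho _{d+2}=\rho _{d}\ast \rho _{2}$ and
$\mathrm{Re}\,g^{(d)}(s+i\eta )$ is odd in $s$, for $\xi ,\eta >0$ we obtain
\begin{equation}
\mathrm{Re}\,g^{(d+2)}(\xi +i\eta )=\int_{0}^{\infty }
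\mathrm{Re}\,g^{(d)}(s+i\eta )
\left[ \rho _{2}(\xi -s)-\rho _{2}(\xi +s)\right] ds>0,
\end{equation}
which completes the induction. As $\mathrm{Im}\,g<0$ in the first quadrant,
$D$ maps that quadrant into itself.

The function $g$ is odd in $w$ and has no zeros off $[-d,d]$. Thus $Q$ is an
analytic function of $w^{2}$ off $[0,d^{2}]$, real on the rest of the real
axis, and it maps the upper half-plane into itself. At infinity,
$Q=w^{2}-d+O(w^{-2})$. The Nevanlinna representation of such functions
\cite{Donoghue} reads $Q=w^{2}-d-\int \nu (d\sigma )/(w^{2}-\sigma )$, with a
finite nonnegative measure $\nu $ on $[0,d^{2}]$. Expanding in $\sigma /w^{2}$
proves Eq. (\ref{Q}).

We need three further inequalities. First, by Eq. (\ref{Q}),
$Q^{\prime \prime }$ is nondecreasing and concave. Concavity gives
\begin{equation}
Q(E-\lambda )+Q(E+\lambda )-2Q(E)\leq \lambda ^{2}Q^{\prime \prime }(E),
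\qquad 0\leq \lambda \leq E.  \label{I1}
\end{equation}

Next, put $R=D/D^{\prime }$ and
$\chi =gg^{\prime \prime }/g^{\prime 2}$. Since $H\geq 0$, we have
$g^{\prime \prime }\leq 2|g^{\prime }|/E$, and therefore
\begin{equation}
-(\ln D)^{\prime \prime }=\frac{\chi -1}{R^{2}}\leq
\frac{2}{ER}-\frac{1}{R^{2}}\leq \frac{1}{E^{2}}.  \label{I2}
\end{equation}

Finally, the Cauchy-Schwarz inequality gives $\chi \geq 2$, and
differentiation gives
\begin{equation}
R^{\prime }=\chi -1,\qquad
\chi =3-\frac{2QQ^{\prime \prime }}{Q^{\prime 2}},\qquad
\chi ^{\prime }=-2(\chi -2)\frac{Q^{\prime \prime }}{Q^{\prime }}
-\frac{2QQ^{\prime \prime \prime }}{Q^{\prime 2}}.  \label{chi}
\end{equation}
On the half-line where $Q^{\prime \prime }\geq 0$, $\chi $ is thus
nonincreasing and at most $3$. To the left of it, $\chi >3$. Consequently
$\chi (E+s)\leq \chi (E-s)$ for $0<s<E$ whenever
$Q^{\prime \prime }(E)\geq 0$. Integration over $s$ yields
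\begin{equation}
R(E-\lambda )+R(E+\lambda )\leq 2R(E)\qquad \text{if }
Q^{\prime \prime }(E)\geq 0,\quad 0\leq \lambda <E.  \label{I3}
\end{equation}

\section{Stability results for the infinite lattice}

\subsection{Symmetric modes}

The $2\times 2$ matrix representing $L_{-}$ has eigenvalues $0$ and
$D_{-}-D_{+}>0$. The one representing $L_{+}$ has eigenvalues $-2D_{+}$ (even)
and $D_{-}-3D_{+}$ (odd). The latter is negative exactly when $q<1/2$. By the
VK theorem the mode is unstable at $E>E_{c}$, which settles $d\geq 3$. It
remains to find the sign of $N^{\prime }$ for $q\geq 1/2$.

For $d=1$, Eq. (\ref{slope}) applies with $h=(1+q)^{-2}$,
$h_{x}=2q(1+q)^{-3}$, and $h_{xx}=2q(2q-1)(1+q)^{-4}$. Hence $N^{\prime }>0$,
and the mode is stable at $E<E_{c}$.

For $d=2$, $g=2\mathbf{K}(2/w)/(\pi w)$ \cite{Economou}, so $D$ is the
arithmetic-geometric mean of $E$ and $E+4$. At $E=0.04$ the successive
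geometric means, which are lower bounds for $D$, exceed $0.40$, $0.90$, and
$1.05$. Then $q_{1}<1/2$ by Eq. (\ref{q1}), so $E_{c}<0.04$ for every $l$.

Let $m=\sqrt{1-4/w^{2}}$, so that $m<0.2$ for $E\leq 0.04$. Let $\mathbf{E}$
be the complete elliptic integral of the second kind, of modulus $2/w$. From
$g^{\prime }=-2\mathbf{E}/[\pi (w^{2}-4)]$ and
$\mathbf{E}^{\prime }=(\mathbf{K}-\mathbf{E})/w$ we find
\begin{equation}
\chi =\frac{\mathbf{K}}{\mathbf{E}}\left[ 2-m^{2}\left(
\frac{\mathbf{K}}{\mathbf{E}}-1\right) \right] .
\end{equation}
The standard bounds $\ln (4/m)\leq \mathbf{K}\leq \pi /(2\sqrt{m})$ and
$1\leq \mathbf{E}\leq 1+m$ give $\mathbf{K}/\mathbf{E}>2.49$ and
$m^{2}\mathbf{K}<0.141$. Therefore
\begin{equation}
\chi >4.6\qquad (d=2,\quad E\leq E_{c}).  \label{chi2}
\end{equation}

Since $1+q$ is log-convex, $(\ln D_{+})^{\prime \prime }\leq (1-\chi )/R^{2}$.
Both $g_{+}$ and $g_{-}=2g-g_{+}$ decrease, so
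$|g_{+}^{\prime }|\leq 2|g^{\prime }|$. For $q\geq 1/2$ this gives
$0<(\ln D_{+})^{\prime }\leq 4/(3R)$. Thus
\begin{equation}
N^{\prime }=2D_{+}^{2}\left\{ (\ln D_{+})^{\prime \prime }
+2[(\ln D_{+})^{\prime }]^{2}\right\}
\leq \frac{2D_{+}^{2}}{R^{2}}\left( \frac{41}{9}-\chi \right) <0.
\end{equation}
The mode is unstable against even perturbations at all $E\leq E_{c}$, which
proves statement (i).

\subsection{Asymmetric modes}

Here $L_{-}$ is represented by the matrix with rows $(C^{2},-AC)$ and
$(-AC,A^{2})$, which is nonnegative and has rank one. The matrix representing
$L_{+}$ has the determinant
\begin{equation}
(\alpha -3A^{2})(\alpha -3C^{2})-\beta ^{2}=-2(\alpha ^{2}-4\beta ^{2})<0.
\end{equation}
The sign of $N^{\prime }$ therefore decides the stability on the whole branch.
By Eq. (\ref{ab}), $\alpha ^{2}-2\beta ^{2}=Q-(\beta q)^{2}$, and
Eq. (\ref{Q}) turns the norm into
\begin{equation}
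N=w-\frac{1}{2}\left[ \phi +(\beta q)^{2}\right] ^{\prime }.  \label{Nas}
\end{equation}
The bracket is a nonconstant positive series. Hence $N^{\prime \prime }>0$,
and $N^{\prime }\rightarrow 1$ as $E\rightarrow \infty $. There is at most one
turning point $E_{t}>E_{c}$, where $N^{\prime }=0$. If there is none, we set
$E_{t}=E_{c}$. The modes are unstable below $E_{t}$ and stable above it.

For $d=1$, $h=[1-(e^{2x}-1)^{-2}]/2$. At $x=\ln 2$ we have
$(h,h_{x},h_{xx})=(4/9,\,8/27,\,-16/9)$, so
\begin{equation}
N^{\prime }(E_{c})=\frac{8}{9}\left[ 1+l\coth \left( \frac{\ln 2}{l}\right)
-2l^{2}\right] .
\end{equation}
This equals $16/27$ for $l=1$. It is negative for all $l\geq 2$, because
$\coth \kappa \leq 1/\kappa +\kappa /3$ bounds the bracket by
$1.24-0.55\,l^{2}$. This proves the dichotomy reported in
Refs. \cite{BM11,BM14}.

For $d=2$, Eqs. (\ref{Nas}), (\ref{chi}), and (\ref{chi2}) give
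$N^{\prime }(E_{c})<Q^{\prime \prime }(E_{c})/2<0$. The SBB is subcritical for
every length and direction of $l$, which completes statement (ii).

\subsection{Antisymmetric modes: the threshold}

Put $a=D_{-}(E)$. The substitution
$u=e^{iEt}(U+pe^{-i\lambda t}+r^{\ast }e^{i\lambda ^{\ast }t})$ leads to
\begin{equation}
(H+E-\lambda )p=aP(2p+r),\qquad (H+E+\lambda )r=aP(p+2r).  \label{lin}
\end{equation}
The mode is unstable exactly when there is a nonreal eigenvalue $\lambda $.
Odd perturbations are covered by the VK theorem, as $L_{-}$ and $L_{+}$ are
represented in that subspace by $0$ and $-2a$.

For even perturbations, let $p_{+}=\langle e_{+},p\rangle $ and
$r_{+}=\langle e_{+},r\rangle $. If $0\leq \lambda <E$, Eq. (\ref{lin}) is
equivalent to
\begin{equation}
M(\lambda )\binom{p_{+}}{r_{+}}=0,\qquad M(\lambda )=
\begin{pmatrix}
D_{+}(E-\lambda )-2a & -a \\
-a & D_{+}(E+\lambda )-2a
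\end{pmatrix}
.  \label{M}
\end{equation}
At $\lambda =E$, Eq. (\ref{M}) is still necessary, since $Hp=ce_{+}$ with
$p\in \ell ^{2}$ implies $c=D_{+}(0)p_{+}$. For $y_{1},y_{2}\geq 0$, introduce
\begin{equation}
\Phi (y_{1},y_{2})=\max_{\xi ,\eta }
\frac{y_{1}\xi ^{2}+y_{2}\eta ^{2}}{2(\xi ^{2}+\xi \eta +\eta ^{2})}
=\frac{y_{1}+y_{2}+\sqrt{y_{1}^{2}-y_{1}y_{2}+y_{2}^{2}}}{3}.
\end{equation}
This function is homogeneous of degree one and nondecreasing in each argument.
The identity
$2(\xi ^{2}+\xi \eta +\eta ^{2})^{2}=\xi ^{4}+\eta ^{4}+(\xi +\eta )^{4}$ and
the Cauchy-Schwarz inequality give
\begin{equation}
\Phi ^{2}\leq (y_{1}^{2}+y_{2}^{2})/2,  \label{QM}
\end{equation}
with equality only at $y_{1}=y_{2}$. The matrix $M(\lambda )$ fails to be
negative definite somewhere on $[0,E]$ if and only if
\begin{equation}
D_{-}(E)\leq \max_{0\leq \lambda \leq E}
\Phi \left( D_{+}(E-\lambda ),D_{+}(E+\lambda )\right) .  \label{crit}
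\end{equation}
This will prove to be the stability criterion. We first establish two of its
properties.

\textit{Condition (\ref{crit}) implies $Q^{\prime \prime }>0$ and
$N^{\prime }>0$.} Let $W=D_{-}^{2}-Q=Q[(1-q)^{-2}-1]>0$. Combining
Eq. (\ref{crit}) with Eq. (\ref{QM}), $D_{+}<D$, and Eq. (\ref{I1}), we obtain
$Q^{\prime \prime }>2W/E^{2}$. The ratio $W/Q$ is a positive series, hence
log-convex. By Eq. (\ref{I2}),
\begin{equation}
W^{\prime \prime }/W\geq (\ln W)^{\prime \prime }\geq
2(\ln D)^{\prime \prime }\geq -2/E^{2}.
\end{equation}
Thus $N^{\prime }=Q^{\prime \prime }+W^{\prime \prime }>0$.

\textit{If condition (\ref{crit}) holds at $E$, it holds strictly at all
larger values.} Take a maximizing $\lambda $ and put $E_{1,2}=E\mp \lambda $.
For $\tau \geq 0$, define $E_{j}(\tau )$ and $\bar{E}(\tau )$ by
\begin{equation}
D(E_{j}(\tau ))=e^{\tau }D(E_{j}),\qquad
\bar{E}=[E_{1}(\tau )+E_{2}(\tau )]/2.
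\end{equation}
Then $\bar{E}$ increases continuously from $E$ to infinity, so
$Q^{\prime \prime }(\bar{E})>0$. Since $dE_{j}/d\tau =R(E_{j}(\tau ))$,
Eq. (\ref{I3}) gives $d\ln D(\bar{E})/d\tau \leq 1$. [If $E_{1}=0=D(0)$, then
$E_{1}(\tau )$ stays at zero, and we use $R(2\bar{E})\leq 2R(\bar{E})$, which
follows from Eq. (\ref{I3}) in the limit.] Because $q$ decreases strictly, for
$\tau >0$ we obtain
\begin{equation}
D_{-}(\bar{E})<e^{\tau }D_{-}(E)\leq
e^{\tau }\Phi \left( D_{+}(E_{1}),D_{+}(E_{2})\right) \leq
\Phi \left( D_{+}(E_{1}(\tau )),D_{+}(E_{2}(\tau ))\right) ,
\end{equation}
as claimed.

The right-hand side of Eq. (\ref{crit}) lies between $(2/3)D_{+}(2E)$ and
$D_{+}(2E)$. The condition therefore holds at large $E$. It fails at small
$E$, since $D_{+}(0)<D_{-}(0)$: for $d\geq 3$ this follows from $q(0)>0$, and
for $d\leq 2$ from $g_{-}(0)<g_{+}(0)=\infty $. Hence \emph{equality in
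Eq. (\ref{crit}) occurs at exactly one point}, $E=E_{\ast }$. The condition
fails below $E_{\ast }$ and holds strictly above it.

\subsection{Antisymmetric modes: the spectrum}

In the even subspace, Eq. (\ref{lin}) reads
$\sigma _{3}\mathcal{L}v=\lambda v$, with $v=(p,r)$,
$\sigma _{3}=\mathrm{diag}(1,-1)$, and $\mathcal{L}$ unitarily equivalent to
$L_{+}\oplus L_{-}$. Since $D_{+}-3a$ and $D_{+}-a$ are negative,
$\mathcal{L}$ is invertible and has exactly two negative eigenvalues. The
operator $\sigma _{3}\mathcal{L}$ is self-adjoint with respect to the
indefinite product $[v,\tilde{v}]=\langle v,\mathcal{L}\tilde{v}\rangle $. By
Pontryagin's theorem, a bounded self-adjoint operator in such a space (one
with a finite, nonzero number of negative squares) has an eigenvector with
$[v,v]\leq 0$ \cite{Pontryagin}.

It follows that \emph{there is no nonreal even eigenvalue if and only if there
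is an even eigenvector with} $\lambda >0$ \emph{and}
$\Vert p\Vert \leq \Vert r\Vert $. Indeed, for real $\lambda $ we have
$[v,v]=\lambda (\Vert p\Vert ^{2}-\Vert r\Vert ^{2})$, and exchanging $p$ and
$r$ reverses the sign of $\lambda $. If all eigenvalues are real,
Pontryagin's theorem thus supplies the required eigenvector. Conversely,
suppose that such an eigenvector coexists with a nonreal eigenvalue, whose
eigenvector necessarily has $[v,v]=0$. Together with the exchanged vector, we
then have three independent, mutually orthogonal vectors with $[v,v]\leq 0$.
This is impossible with only two negative squares.

Let $E>E_{\ast }$. The larger eigenvalue $\mu (\lambda )$ of $M(\lambda )$ is
simple, negative at $\lambda =0$, and positive somewhere in $(0,E)$. Its first
zero is an eigenvalue of Eq. (\ref{lin}). There, with
$p_{+}^{2}+r_{+}^{2}=1$,
\begin{equation}
0\leq \frac{d\mu }{d\lambda }=D_{+}^{\prime }(E+\lambda )r_{+}^{2}
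-D_{+}^{\prime }(E-\lambda )p_{+}^{2}=\Vert r\Vert ^{2}-\Vert p\Vert ^{2}.
\end{equation}
So there is no even instability. There is no odd one either, since
$N^{\prime }>0$, and the mode is spectrally stable.

Now let $E<E_{\ast }$. If $N^{\prime }<0$, the mode is unstable by the VK
theorem, so assume $N^{\prime }\geq 0$. We must exclude even eigenvectors with
$\lambda >0$ and $\Vert p\Vert \leq \Vert r\Vert $, which may be taken real.
There are none with $\lambda \leq E$, where $M$ is negative definite. For
$\lambda >E$, Eq. (\ref{lin}) gives
\begin{equation}
(H+E-\lambda )p=a(2p_{+}+r_{+})e_{+},\qquad
D_{+}(E+\lambda )r_{+}=a(p_{+}+2r_{+}).  \label{out}
\end{equation}
Here $r_{+}\neq 0$, as otherwise $p_{+}=0$ and then $p=r=0$. Likewise
$2p_{+}+r_{+}\neq 0$, as otherwise $p=0$ and then $r_{+}=0$. Three cases
remain.

\textit{(a) Beyond the band, $\lambda \geq E+2d$.} Now $H+E-\lambda \leq 0$,
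so the first equation in (\ref{out}) gives $p_{+}r_{+}\leq 0$. The second then
gives $D_{+}(2w)\leq D_{+}(E+\lambda )\leq 2a$. By Jensen's inequality,
$a\leq \langle e_{-},(H+E)e_{-}\rangle $. For nonadjacent sites this means
$a\leq w$, whereas $D_{+}(2w)>2w$, a contradiction. For adjacent sites it
means $a\leq w+1/2$, whereas the Schur complement formula gives
\begin{equation}
D_{+}(2w)\geq 2w+d-\frac{1}{2}-\frac{2d-1}{8w}>2w+d-\frac{3}{4}.
\end{equation}
This is a contradiction for $d\geq 2$.

For $d=l=1$, the endpoint $\lambda =E+2$ is covered by case (c). For larger
$\lambda $, let $z=e^{\kappa }$, and define $z_{1,2}>1$ by
$z_{1,2}+1/z_{1,2}=2(\lambda \mp w)$. Then $2a=z+1$,
$2D_{+}(E-\lambda )=-z_{1}-1$, and $2D_{+}(E+\lambda )=z_{2}-1$. An eigenvalue
requires $\det M=0$, i.e.,
\begin{equation}
(2z+3+z_{1})(2z+3-z_{2})=(z+1)^{2}.
\end{equation}
Since $z_{2}>z_{1}+2z+2/z$ and $z_{1}>1$, the left-hand side is less than
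$4(z+2)(z-1)/z$. This is less than $(z+1)^{2}$, because
$z(z+1)^{2}-4(z+2)(z-1)=z(z-2)^{2}+(2z^{2}-7z+8)>0$.

\textit{(b) Inside the band, $d\geq 2$.} The Fourier transform of $p$ is a
nonzero multiple of $(1+e^{ik\cdot l})/[\epsilon (k)+E-\lambda ]$, where
$\epsilon (k)=\sum_{j}(1-\cos k_{j})$. The surface
$\epsilon (k)=\lambda -E$ has regular points. Square integrability forces
$e^{ik\cdot l}=-1$ at all of them, so every normal to the surface is parallel
to $l$. The surface is invariant under permutations and sign changes of the
coordinates, so $l$ would be parallel to all of its images under these maps.
This is impossible for $d\geq 2$.

\textit{(c) In the closed band, $d=1$.} Write $\lambda -E=1-\cos k$. A
square-summable $p$ vanishes for $n\leq 0$ and $n\geq l$. In between,
$p_{n}=c\sin (kn)$, with $k=j\pi /l$, $j$ odd, and $0<j<l$, so that $l\geq 2$.
We show that any such embedded eigenvector has
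$\Vert r\Vert <\Vert p\Vert $.

Equations (\ref{out}) give $c\sin k=-\sqrt{2}ar_{+}$ and
$D_{+}(E+\lambda )=2a$. Define $X$ by
$\cosh (X/l)=1+E+\lambda =2\cosh \kappa -\cos k$. Using
$g_{+}(E+\lambda )=(1+e^{-X})/\sinh (X/l)$ and the elementary inequalities
$\sinh s\geq s$ and $(\sinh s/s)^{3}\geq \cosh s$, we obtain
\begin{equation}
\frac{\Vert r\Vert ^{2}}{\Vert p\Vert ^{2}}=
\frac{4\sin ^{2}k}{l}\left\vert g_{+}^{\prime }(E+\lambda )\right\vert \leq
4(l\sin k)^{2}\left( \frac{1+e^{-X}}{X^{3}}+\frac{e^{-X}}{X^{2}}\right) .
\label{ratio}
\end{equation}
Moreover, $X/l\geq 2\,\mathrm{arsinh}[\sin (k/2)]\geq \max (\sin k,\,0.56k)$.
For $j\geq 3$ this gives $X>5$ and $l\sin k\leq X$, so the ratio is less than
$0.84$.

For $j=1$ we use the assumption $N^{\prime }\geq 0$. By Eq. (\ref{slope}) with
$h=(1-e^{-x})^{-2}$, $N^{\prime }$ has the sign of
\begin{equation}
V(x)=1+\frac{e^{x}-1}{l^{2}}+\frac{3}{e^{x}-1}-\frac{3}{l}\coth \frac{x}{l}.
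\end{equation}
This function increases, since $l\sinh (x/l)\leq 2\sinh (x/2)$. It is negative
at the points $x_{0}$ in the following table (for $l\geq 4$, use
$\coth s\geq 1/s+s/3-s^{3}/45$). Hence $x>x_{0}$, which bounds $X$ from below
and the ratio (\ref{ratio}) from above:
\begin{equation*}
\begin{array}{c|cccc}
l & \quad x_{0}\quad & \quad X>\quad & \quad (l\sin k)^{2}\leq \quad &
\Vert r\Vert ^{2}/\Vert p\Vert ^{2}< \\ \hline
2 & 1 & 2.90 & 4 & 0.80 \\
3 & 1.2 & 3.28 & 27/4 & 0.89 \\
\geq 4 & 1.5 & 3.58 & \pi ^{2} & 0.98
\end{array}
\end{equation*}
In the last row, the bound on $X$ follows from
\begin{equation*}
2\cosh \frac{1.5}{l}-\cos \frac{\pi }{l}\geq
1+\frac{7.18}{l^{2}}-\frac{4.06}{l^{4}}>
1+\frac{6.41}{l^{2}}+\frac{7.1}{l^{4}}\geq \cosh \frac{3.58}{l}.
\end{equation*}

Thus no positive even eigenvalue has $\Vert p\Vert \leq \Vert r\Vert $, and a
nonreal eigenvalue exists. This completes the proof of statement (iii).

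As an example, take $d=1$, $l=4$, and $E=0.5$. Then $D_{-}\approx 1.142$,
while $\lambda =0.4$ gives $\Phi \approx 1.149$. The mode is spectrally
stable, in agreement with the simulation of this case in Ref. \cite{BM11}.

\subsection{Antisymmetric modes at large separation}

In the chain, the threshold can be evaluated for $l\rightarrow \infty $. Fix
$c>0$ and let $E$ be the root of $q=cE^{2}$, which tends to zero. Put
$\lambda =sE$ and
$\Gamma =\Phi \left( D(E-\lambda ),D(E+\lambda )\right) /D(E)$. Since
$Q=E(E+2)$,
\begin{equation}
\Gamma =\sqrt{1+\lambda ^{2}/Q}\;
\Phi \left( \sqrt{1-\zeta },\sqrt{1+\zeta }\right) ,\qquad
\zeta =\frac{2w\lambda }{Q+\lambda ^{2}}=s[1+O(E)].
\end{equation}
The last factor in $\Gamma $ equals $1-\zeta ^{4}/64+O(\zeta ^{6})$, and by
Eq. (\ref{QM}) it is less than $1$ for all $0<\zeta \leq 1$.

Condition (\ref{crit}) requires $\Gamma >1$, and therefore $s=O(\sqrt{E})$. In
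this range $\ln \Gamma =s^{2}E/4-s^{4}/64+o(E^{2})$, whose maximum is
$E^{2}[1+o(1)]$. Also, $q(E\pm \lambda )=q^{1+O(\sqrt{E})}=q[1+o(1)]$. The
condition thus becomes $2q\leq E^{2}[1+o(1)]$. For large $l$ it holds if
$c<1/2$ and fails if $c>1/2$. Since the threshold is unique and $q/E^{2}$
decreases, we conclude that
\begin{equation}
\frac{q(E_{\ast })}{E_{\ast }^{2}}\rightarrow \frac{1}{2},\qquad
E_{\ast }=8\left( \frac{\ln l}{l}\right) ^{2}[1+o(1)].
\end{equation}
The continuum limit keeps $El^{2}$ fixed, so it lies entirely below the
threshold. This is consistent with the instability of all antisymmetric states
found numerically for two nonlinear delta-functions \cite{MMD}.

\section{The ring model}

Consider a ring of $2l$ sites, $l\geq 2$, with the nonlinear sites opposite
each other. Equations (\ref{modes}) and (\ref{slope}) and the eigenvalue
counts for $L_{\pm }$ remain valid, with
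\begin{equation}
\alpha =\sinh \kappa \coth x,\qquad
\beta =\frac{\sinh \kappa }{\sinh x}
=\prod_{j=1}^{l-1}\frac{1}{2[w-\cos (j\pi /l)]}.
\end{equation}
The SBB occurs at $\cosh x=2$, i.e., at $x_{c}=\ln (2+\sqrt{3})$ \cite{BM11}.

For the symmetric modes, $h=T^{2}$ with $T=\tanh (x/2)$. Then
$h_{x}=T(1-T^{2})$ and $h_{xx}=(1-3T^{2})(1-T^{2})/2$. Both are positive for
$x<x_{c}$, where $T^{2}<1/3$. These modes are therefore stable up to the SBB
and unstable beyond it.

For the asymmetric modes, $N=w-(\beta ^{2})^{\prime }/2$. The product formula
shows that the derivatives of $\beta ^{2}$ alternate in sign. So $N$ is again
strictly convex, and the stability changes at most once. Here
$h=(1-1/\sinh ^{2}x)/2$, and Eq. (\ref{slope}) gives
\begin{equation}
N^{\prime }(E_{c})=\frac{2}{3}+\frac{2l}{\sqrt{3}}\coth \frac{x_{c}}{l}-l^{2}.
\end{equation}
By the two bounds on $\coth $ used above, this lies between
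$1.17-0.124\,l^{2}-0.06/l^{2}$ and $1.18-0.123\,l^{2}$. It is positive for
$l=2,3$ and negative for all $l\geq 4$. The SBB is thus supercritical in rings
of $4$ and $6$ sites and subcritical in every larger ring, which proves the
crossover observed numerically in Ref. \cite{BM11}.

\section{Conclusion}

We have determined the stability of the three families of localized modes
supported by two nonlinear sites, for every dimension of the host lattice and
every separation. The SBB takes place where the discounted hitting probability
$q$ of a random walk equals $1/2$, and so it is absent for $d\geq 3$.
Symmetric modes can be stable only in the chain. The asymmetric branch has a
convex norm, and hence at most one turning point. Antisymmetric modes have a
single stability threshold, given by Eq. (\ref{crit}), with no stability
windows below it.

Several questions are not settled here. For the antisymmetric modes we have
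proved only spectral stability. They are not local minima of the energy, and
modes of this kind may decay slowly through nonlinear resonances with the band
\cite{KPS}. We have also not treated the stability exactly at the thresholds,
antisymmetric modes on the ring, or nonlinear regions of finite width.

\end{document}
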